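\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[top=25mm,bottom=35mm,hmargin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\orho}{\bar\rho}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\one}{\mathds{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Soliton speeds in the Box-Ball System out of equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ferrari, Nguyen, Rolla and Wang proved that a tagged soliton of the Box-Ball System has an asymptotic speed when the initial measure is shift-ergodic and invariant for the dynamics. They computed the speed when the soliton components are independent and each is i.i.d. We remove both invariance and independence. For every shift-ergodic measure with ball density below $\frac12$, the position of a tagged $k$-soliton divided by time converges in probability to an explicit function $v_k$ of the soliton densities. As they conjectured, $(v_k)_k$ is the only solution of the effective speed equations. Almost sure convergence can fail, and we determine exactly which densities guarantee it. If $a_j$ is the density of balls in solitons with size in $[2^j,2^{j+1})$, the condition is $\sum_j a_j\log(1/a_j)<\infty$. When this sum diverges, there is a mixing measure with the given densities under which every soliton has lower speed zero. The proofs rest on a deterministic theorem: all solitons follow a common clock, and this clock runs at the expected rate if and only if non-interacting solitons started from the same positions carry the expected current.
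\end{abstract}

\section*{Overview}

In the Box-Ball System (BBS) of Takahashi and Satsuma~\cite{TS}, each site of $\Z$ holds at most one ball. One step $T$ of the dynamics is a sweep from left to right by a carrier, which collects every ball it meets and, when loaded, drops one at every empty site. An isolated block of $k$ balls advances $k$ sites per step and is called a $k$-soliton. Any configuration with density below $\frac12$ splits into solitons, which keep their identity through collisions. A collision between sizes $k<m$ puts the larger soliton $2k$ sites ahead of its free trajectory, and the smaller one $2k$ sites behind. If there are $\orho_m$ solitons of size $m$ per site, the effective speeds should therefore solve
\begin{equation}
\label{eq:system}
v_k=k+\sum_{m\ge1}2(k\wedge m)\,\orho_m\,(v_k-v_m),\qquad k\ge1 .
\end{equation}

Ferrari, Nguyen, Rolla and Wang~\cite[Theorem~1.1]{FNRW} proved that the speeds exist almost surely and satisfy~\eqref{eq:system}, provided the initial measure is shift-ergodic and $T$-invariant. They computed the speeds for measures with independent i.i.d.\ components~\cite[Theorem~1.2]{FNRW}. They also conjectured that~\eqref{eq:system} always has a unique solution, and proved it for ball density below $\frac14$. Uniqueness for finitely many sizes is due to Croydon and Sasada~\cite[Lemma~5.1]{CS}, and Kuniba, Misguich and Pasquier~\cite{KMP} gave explicit solutions in their study of generalized hydrodynamics. Olla, Sasada and Suda~\cite{OSS} obtained an invariance principle and large deviations for a tagged soliton under Bernoulli, Markov and related invariant measures. Out of equilibrium, \cite{CS} proves a hydrodynamic limit on the half-line for bounded soliton sizes.

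On the whole line with unbounded sizes, a new difficulty appears. An $m$-soliton can reach the tagged one by time $t$ from a distance of order $mt$. Each size is thus averaged over its own window, and infinitely many windows matter at once. In equilibrium this is taken care of by the ergodic theorem for $T$, which is no longer available.

We prove three results. The first is deterministic and concerns any configuration that has soliton densities. Up to an error $o(t)$, the position of each soliton is an explicit multiple of a single \emph{clock}, the number of steps at which the carrier has passed the origin without picking or dropping a ball. We give a necessary and sufficient condition, in terms of the initial configuration, for the clock to run at the expected rate. The second result is the law of large numbers in probability, with explicit speeds, for every shift-ergodic measure. The third identifies the soliton densities for which this law holds almost surely, whatever the ergodic measure.

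The condition on the clock turns out to be an instance of the counting problem of Assani~\cite{Assani}, which asks whether $t^{-1}\#\{i\ge1:f(\theta^{i}\eta)\ge i/t\}$ converges almost surely for a measure-preserving map $\theta$. Demeter and Quas~\cite{DQ} showed that this ratio stays bounded for $f\in L\log\log L$, and Assani, Buczolich and Mauldin~\cite{ABM} found an integrable $f$ for which it does not. Our sufficient condition comes from summing weak-type bounds, as in~\cite{DQ,SW}. Our counterexample must have prescribed densities, so we construct it in full. Its basic step, made of independent doubling games on nested time intervals, is modelled on~\cite{ABM}.

In \S\ref{sec:results} we recall what we need from~\cite{FNRW} and state the results. In \S\ref{sec:coordinates} we derive an exact recursion, in the size $k$, for the coordinates that linearize the dynamics. The deterministic theorem is proved in \S\ref{sec:clock} and applied to ergodic measures in \S\ref{sec:ergodic}. The counterexample is built in \S\ref{sec:counter}. Three auxiliary proofs are left to \S\ref{sec:postponed}.

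\section{Preliminaries and results}
\label{sec:results}

Let $\cX_\lambda$ be the set of $\eta\in\{0,1\}^\Z$ whose ones have density $\lambda$ on each half-line, and let $\cX:=\bigcup_{0<\lambda<1/2}\cX_\lambda$. A \emph{walk} of $\eta$ is a function $\xi:\Z\to\Z$ with $\xi(x)-\xi(x-1)=2\eta(x)-1$. A site $x$ is a \emph{record} if $\xi(x)<\xi(y)$ for all $y<x$, and $R\eta$ denotes the set of records. For $\eta\in\cX_\lambda$, this set has density $1-2\lambda$ on each half-line. The possibly empty word between two consecutive records is an \emph{excursion}. The configuration $T\eta$ equals $0$ on $R\eta$ and $1-\eta$ elsewhere. It belongs to $\cX_\lambda$, and one of its walks is
\[
T\xi(x):=2\min_{y\le x}\xi(y)-\xi(x).
\]
We write $\eta_t:=T^t\eta$, and $\theta\eta(x):=\eta(x+1)$ for the shift.

\subsection{Solitons and slots}

The Takahashi--Satsuma algorithm acts on each excursion, padded with zeros on both sides. It finds the leftmost run that is at least as long as the preceding run, say of length $k$, and deletes the preceding run together with the next $k$ letters. This is repeated until no ones remain. The $2k$ sites deleted in one step form a \emph{$k$-soliton} $\gamma$. Its occupied sites form its \emph{head} $\cH(\gamma)$, and its empty sites form its \emph{tail} $\cT(\gamma)$. We call these the two \emph{halves} of $\gamma$. We write $k_\gamma=k$ for the size, $x(\gamma)$ for the leftmost site, and $\Gamma_k\eta$ for the set of $k$-solitons of $\eta$.

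The $j$-th site from the left of a half has \emph{rank} $j$, and records have rank $\infty$. (Ranks are the seat numbers of~\cite{MSSS}.) For $k\ge0$, a \emph{$k$-slot} is a site of rank larger than $k$. In particular, every site is a $0$-slot. We use the following three facts, valid for all $\eta\in\cX$.

\begin{itemize}
\item[(F1)] \emph{Tracking} \cite[\S1.1, \S1.2]{FNRW}. There is a bijection $\gamma\mapsto\gamma^1$ from $\Gamma_k\eta$ to $\Gamma_kT\eta$ with $\cH(\gamma^1)=\cT(\gamma)$, and it satisfies $x(\gamma^1)\ge x(\gamma)$. Iterating it defines $\gamma^t\in\Gamma_k\eta_t$.

\item[(F2)] \emph{Reconstruction} \cite[\S2.2]{FNRW}. Each excursion is obtained by starting from the record that precedes it and inserting its solitons one at a time, in order of non-increasing size. A $k$-soliton is inserted immediately to the right of a $k$-slot, as the word $1^k0^k$ if the slot is empty and as $0^k1^k$ if it is occupied.

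\item[(F3)] \emph{Linear motion} \cite[\S2.1, Theorem~3.1]{FNRW}. Suppose $0\in R\eta$ and $\xi(0)=0$. The \emph{tagged record} is $r_t:=\min\{x:T^t\xi(x)=0\}$. Let $J^t_m$ be the number of $\gamma\in\Gamma_m\eta$ with $x(\gamma)<0$ and $x(\gamma^t)>r_t$. Then $\sum_mJ^t_m<\infty$, and we set
\[
o^t_k:=\sum_{m>k}2(m-k)J^t_m .
\]
Number the $k$-slots of $\eta_t$ from left to right, giving index $0$ to $r_t$. Each $\gamma\in\Gamma_k\eta$ lies between two $k$-slots with consecutive indices $i$ and $i+1$. Then $\gamma^t$ lies between the $k$-slots of $\eta_t$ with indices $i+kt+o^t_k$ and $i+kt+o^t_k+1$.
\end{itemize}

\subsection{Asymptotic speeds}

Given non-negative numbers $(\orho_k)_{k\ge1}$ with $\sum_kk\orho_k<\frac12$, define for $k\ge0$
\begin{equation}
\label{eq:speeds}
p_k:=1-2\sum_{m}(k\wedge m)\orho_m,\qquad
p_\infty:=1-2\sum_m m\orho_m,\qquad
v_k:=\sum_{j=1}^k\frac{p_\infty}{p_{j-1}\,p_j}.
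\end{equation}
The number $p_k$ is the density of $k$-slots, called the hole density in~\cite{KMP}. We claim no novelty for the expression of $v_k$, which is a closed form of the recursion in~\cite[Theorem~1.2]{FNRW}; see also~\cite{KMP}. The next statement, proved in \S\ref{sec:postponed}, confirms the uniqueness conjecture of~\cite{FNRW}.

\begin{proposition}
\label{prop:unique}
The sequence $(v_k)_{k\ge1}$ in~\eqref{eq:speeds} is the only real solution of~\eqref{eq:system} for which the series converge.
\end{proposition}

A shift-ergodic measure $\mu$ on $\cX$ is carried by a single $\cX_\lambda$. Its \emph{soliton densities} are
\[
\orho_k:=\mu\big(x(\gamma)=0\text{ for some }\gamma\in\Gamma_k\eta\big).
\]
Each ball belongs to one soliton, so $\sum_kk\orho_k=\lambda$ and $p_\infty=1-2\lambda$. We say that $\mu$ \emph{obeys the strong law} if, $\mu$-a.s.,
\[
\lim_{t\to\infty}\frac{x(\gamma^t)}{t}=v_k\qquad\text{for all }k\ge1\text{ and }\gamma\in\Gamma_k\eta .
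\]

\begin{theorem}
\label{thm:lln}
Let $\mu$ be a shift-ergodic measure on $\cX$, and let $v_k$ be given by~\eqref{eq:speeds}.
\begin{itemize}
\item[(a)] For any measurable choice of $\gamma\in\Gamma_k\eta$, we have $x(\gamma^t)/t\to v_k$ in probability.
\item[(b)] Almost surely, $\limsup_t x(\gamma^t)/t=v_k$ for all $k$ and all $\gamma\in\Gamma_k\eta$.
\item[(c)] If $\mu$ is $T$-invariant, or if the excursions are i.i.d.\ under $\mu(\,\cdot\,|\,0\in R\eta)$, then $\mu$ obeys the strong law.
\end{itemize}
\end{theorem}

The invariant case of~(c), together with Proposition~\ref{prop:unique}, contains Theorems~1.1 and~1.2 of~\cite{FNRW}. It is natural to expect the strong law for every ergodic measure. This is false, and the next theorem says exactly which densities allow it to fail. Let
\[
a_j:=\sum_{2^j\le k<2^{j+1}}k\orho_k,\qquad
\cE(\orho):=\sum_{j\ge0}a_j\log\frac1{a_j},
\]
where terms with $a_j=0$ are omitted.

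\begin{theorem}
\label{thm:threshold}
Let $(\orho_k)_{k\ge1}$ be non-negative, with $0<\sum_kk\orho_k<\frac12$.
\begin{itemize}
\item[(a)] If $\cE(\orho)<\infty$, then every shift-ergodic measure on $\cX$ with these soliton densities obeys the strong law.
\item[(b)] If $\cE(\orho)=\infty$, then there is a shift-mixing measure on $\cX$ with these soliton densities such that, almost surely, for all $k$ and all $\gamma\in\Gamma_k\eta$,
\[
\liminf_{t\to\infty}\frac{x(\gamma^t)}t=0<v_k=\limsup_{t\to\infty}\frac{x(\gamma^t)}t .
\]
\end{itemize}
\end{theorem}

Since $a\log(1/a)\le 2a\log j+j^{-2}$ for $j\ge1$, part~(a) applies whenever $\sum_{k\ge3}k\orho_k\log\log k<\infty$. If $\orho_k$ is of order $k^{-2}(\log k)^{-1}(\log\log k)^{-b}$ with $b>1$, then~(a) applies for $b>2$ and~(b) applies for $b\le2$.

\subsection{A common clock}

Call $\eta\in\cX_\lambda\subseteq\cX$ \emph{homogeneous} if, for each $k$, the set $\{x(\gamma):\gamma\in\Gamma_k\eta\}$ has the same density $\orho_k$ on both half-lines. Counting the balls between two distant records gives $\sum_kk\orho_k\le\lambda$, so~\eqref{eq:speeds} makes sense. Define the \emph{clock} and the \emph{free current} of $\eta$ by
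\[
\tau(t):=\#\{0\le s<t:\ 0\in R\eta_s\},\qquad
C(t):=\#\{\gamma:\ -k_\gamma t\le x(\gamma)<0\}.
\]
Here $\gamma$ runs over the solitons of $\eta$, and $C(t)$ is defined for all real $t\ge0$. It counts the solitons that would reach the origin by time $t$ if they did not interact.

\begin{theorem}
\label{thm:clock}
Let $\eta$ be homogeneous. For all $k$ and all $\gamma\in\Gamma_k\eta$,
\begin{equation}
\label{eq:clock}
x(\gamma^t)=\frac{v_k}{p_\infty}\,\tau(t)+o(t).
\end{equation}
The clock has the following properties.
\begin{itemize}
\item[(a)] $\limsup_t\tau(t)/t\le p_\infty$.
\item[(b)] $\tau(t)/t\to p_\infty$ if and only if $C(t)/t\to\sum_kk\orho_k$.
\item[(c)] If $\limsup_tC(t)/t=\infty$, then $\liminf_t\tau(t)/t=0$.
\end{itemize}
\end{theorem}

So either every soliton has the speed given by~\eqref{eq:speeds} or none does. Which case occurs can be read from the initial configuration, without running the dynamics.

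\section{Slot coordinates}
\label{sec:coordinates}

In this section $\eta\in\cX$ is any configuration with a record at the origin. For $k\ge0$, let $i_k(t,x)$ be the index, as in~(F3), of the last $k$-slot of $\eta_t$ in $(-\infty,x]$. Define
\[
u_k(t,x):=kt+o^t_k-i_k(t,x).
\]
These are microscopic versions of the effective distances of~\cite{CS}, seen from a moving frame. We have $u_k(0,0)=0$ and
\begin{equation}
\label{eq:gradient}
u_k(t,x-1)-u_k(t,x)=\one\{x\text{ is a $k$-slot of }\eta_t\}.
\end{equation}
The \emph{label} of $\gamma\in\Gamma_k\eta$ is $\ell(\gamma):=u_k(0,x(\gamma))$. If $x(\gamma)<0$, then $\ell(\gamma)\ge1$ is the number of $k$-slots of $\eta$ in $(x(\gamma),0]$. Otherwise $\ell(\gamma)\le0$. Fact~(F3) says that labels are conserved:
\begin{equation}
\label{eq:label}
u_k(t,x)=\ell(\gamma)\qquad\text{for all }t\ge0\text{ and }x\in\gamma^t .
\end{equation}
The signed number of $k$-solitons with labels between $0$ and $u$ is
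\[
G_k(u):=\sum_{\gamma\in\Gamma_k\eta}\big(\one\{\ell(\gamma)>0\}-\one\{\ell(\gamma)>u\}\big).
\]
For $k\le k_\gamma$, let $h_k(\gamma^t,x)\in\{0,1,2\}$ be the number of sites of $\gamma^t$ that have rank $k$ and lie in $(-\infty,x]$.

We need two consequences of~(F2), which are checked in \S\ref{sec:postponed}.

\begin{lemma}
\label{lem:ranks}
In any configuration of $\cX$, the sites of rank $1$ are those whose value differs from that of their left neighbor. Moreover, for given $k\ge1$ and $x\in\Z$, at most one half of a soliton has its $k$-th site in $(-\infty,x]$ and its $(k+1)$-th site in $(x,\infty)$.
\end{lemma}

\begin{proposition}
\label{prop:exact}
Let $t\ge0$, $x\in\Z$ and $k\ge1$, and write $u_k$ for $u_k(t,x)$. Then $u_0=-x$, and
\begin{gather}
\label{eq:first}
u_k-u_{k-1}=t-\sum_{\gamma:\,k_\gamma\ge k}\big(2\cdot\one\{x(\gamma)<0\}-h_k(\gamma^t,x)\big),\\
\label{eq:second}
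2G_k(u_k-1)-1\ \le\ u_{k+1}-2u_k+u_{k-1}\ \le\ 2G_k(u_k),\\
\label{eq:time}
u_1(t+1,x)-u_1(t,x)=\one\{x\in R\eta_t\}.
\end{gather}
The sum in~\eqref{eq:first} has finitely many non-zero terms.
\end{proposition}

\begin{proof}
Since $r_t$ is a record of $\eta_t$, the walk $T^{t+1}\xi$ vanishes at $r_t$. Hence $r_{t+1}\le r_t$, and $\eta_{t+1}$ has exactly $(r_t-r_{t+1})/2$ balls in $(r_{t+1},r_t]$. No soliton straddles a record, and $\cH(\gamma^{t+1})=\cT(\gamma^t)$. So these balls form the heads of the solitons $\gamma^{t+1}$ such that $\gamma^t$ is to the left of $r_t$ and $\gamma^{t+1}$ is to the right of $r_{t+1}$. By~(F1), a soliton that is to the right of the tagged record remains so. Therefore
\[
r_t-r_{t+1}=2\sum_mm\,(J^{t+1}_m-J^t_m).
\]
Summing over time gives $o^t_0=-r_t$. As $i_0(t,x)=x-r_t$, we get $u_0=-x$.

At $x=r_t$, both sides of~\eqref{eq:first} equal $t-2\sum_{m\ge k}J^t_m$. From $x-1$ to $x$, both increase by one if $x$ has rank $k$ in $\eta_t$, and both are unchanged otherwise. This proves~\eqref{eq:first}.

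Subtracting two consecutive instances of~\eqref{eq:first}, we find
\[
u_{k+1}-2u_k+u_{k-1}
=\sum_{\gamma\in\Gamma_k\eta}\big(2\cdot\one\{\ell(\gamma)>0\}-h_k(\gamma^t,x)\big)
-\sum_{\gamma:\,k_\gamma>k}\big(h_k(\gamma^t,x)-h_{k+1}(\gamma^t,x)\big).
\]
The last sum is $0$ or $1$ by Lemma~\ref{lem:ranks}. The function $u_k(t,\cdot)$ is non-increasing. By~\eqref{eq:label}, a $k$-soliton $\gamma^t$ is thus to the left of $x$ if $\ell(\gamma)>u_k$, and to the right of $x$ if $\ell(\gamma)<u_k$. It follows that
\[
2\cdot\one\{\ell(\gamma)>u_k\}\le h_k(\gamma^t,x)\le2\cdot\one\{\ell(\gamma)>u_k-1\},
\]
which gives~\eqref{eq:second}.

Finally, let $N(t,x):=\sum_\gamma\big(\one\{\min\cH(\gamma^t)\le x\}-\one\{x(\gamma)<0\}\big)$. By~(F1), the same sum with tails in place of heads is $N(t+1,x)$. So~\eqref{eq:first} for $k=1$ reads
\[
u_1(t,x)=-x+t+N(t,x)+N(t+1,x).
\]
The difference $N(t,x)-N(t+1,x)$ vanishes at records of $\eta_t$. By Lemma~\ref{lem:ranks}, it has the same increments in $x$ as $\eta_t(x)$, so it equals $\eta_t(x)$. Hence
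\[
u_1(t+1,x)-u_1(t,x)=1-\eta_t(x)-\eta_{t+1}(x),
\]
and the right-hand side is the indicator of $x\in R\eta_t$.
\end{proof}

\section{The clock}
\label{sec:clock}

Here we prove Theorem~\ref{thm:clock}. For a homogeneous configuration, the recursion~\eqref{eq:second} is asymptotically linear. We first solve the linear recursion and deduce~\eqref{eq:clock}. The rate of the clock is then found by letting the size go to infinity.

\subsection{The linear recursion}

With the notation of~\eqref{eq:speeds}, let
\[
\alpha_k:=\orho_k/p_k,\qquad s_k:=p_kv_k/p_\infty,\qquad d_k:=s_{k+1}-s_k .
\]
Note that $p_0=1$, $s_0=0$ and $s_1=1$.

\begin{lemma}
\label{lem:linear}
Both $(p_k)_k$ and $(s_k)_k$ solve
\begin{equation}
\label{eq:linear}
z_{k+1}-2z_k+z_{k-1}=2\alpha_kz_k,\qquad k\ge1 .
\end{equation}
The sequence $d_k$ is non-decreasing and converges to $1/p_\infty$. In particular, $s_k\ge k$.
\end{lemma}

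\begin{proof}
The second difference of $k\mapsto k\wedge m$ is $-\one\{k=m\}$, so $p$ is a solution. By~\eqref{eq:speeds}, $p_ks_{k+1}-p_{k+1}s_k=1$ for all $k\ge0$. Subtracting consecutive instances gives $p_k(s_{k+1}+s_{k-1})=s_k(p_{k+1}+p_{k-1})$, so $s$ is a solution too. Being non-negative, it is convex. Finally, $s_k\le k/p_\infty^2$, and thus
\[
0\le1-p_kd_k=(p_k-p_{k+1})s_k\le\frac2{p_\infty^{2}}\sum_{m>k}m\orho_m\longrightarrow0 .\qedhere
\]
\end{proof}

\subsection{Position of a tagged soliton}

Let $C_K(t)$ be the number of solitons of size larger than $K$ that are counted by $C(t)$. Suppose we move the origin to a record $y\le0$, and mark the new quantities with a prime. By~\eqref{eq:gradient} and~\eqref{eq:time}, we have $|\tau'(t)-\tau(t)|\le|y|$. From the definitions,
\[
C_K(t)-|y|\le C'_K(t)\le C_K(t+|y|).
\]
So neither Theorem~\ref{thm:clock} nor the estimate~\eqref{eq:sandwich} below depends on the choice of origin. For the rest of this section we assume that $\eta\in\cX_\lambda$ is homogeneous and $0\in R\eta$. Then~\eqref{eq:time} gives $\tau(t)=u_1(t,0)$.

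\begin{proposition}
\label{prop:homog}
For each $k$, as $L:=t+|x|\to\infty$,
\[
u_k(t,x)=s_k\,\tau(t)-p_k\,x+o(L).
\]
\end{proposition}

\begin{proof}
An $m$-soliton has $2(k\wedge m)$ sites that are not $k$-slots. Between the origin and a record $y$ there are at most $|y|/M$ solitons of size larger than $M$. Letting $|y|\to\infty$ and then $M\to\infty$, we see that the $k$-slots of $\eta$ have density $p_k$ along the records. Since records have positive density, the $k$-slots have density $p_k$ on each half-line. The $k$-slot $y$ with $u_k(0,y)=u$ is therefore at $y=-u/p_k+o(|u|)$. As $G_k(u)$ is the signed number of $k$-solitons between this slot and the origin, we obtain
\begin{equation}
\label{eq:G}
G_k(u)=\alpha_ku+o(|u|)\qquad\text{as }|u|\to\infty .
\end{equation}

Let $W(t,x):=u_1(t,x)+p_1x$. Then $W(t,0)=\tau(t)$, and $|W(t,x)|\le2L$ by~\eqref{eq:gradient}. We claim that, for each $k$,
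\begin{equation}
\label{eq:W}
u_k(t,x)=s_kW(t,x)-p_kx+o(L).
\end{equation}
For $k=0$ and $k=1$ this holds with no error. If it holds for $k-1$ and $k$, then $u_k=O(L)$. So~\eqref{eq:second} and~\eqref{eq:G} give $u_{k+1}=(2+2\alpha_k)u_k-u_{k-1}+o(L)$, and Lemma~\ref{lem:linear} gives the claim for $k+1$.

It remains to compare $W(t,x)$ with $W(t,0)$. By~\eqref{eq:gradient}, $|u_K(t,x)-u_K(t,0)|\le|x|$ for every $K$. Using~\eqref{eq:W} at both points, we get
\[
s_K\,|W(t,x)-\tau(t)|\le2|x|+o(L).
\]
Since $s_K\ge K$ and $K$ is arbitrary, $W(t,x)=\tau(t)+o(L)$.
\end{proof}

Now let $\gamma\in\Gamma_k\eta$ and take $x=x(\gamma^t)$. By~\eqref{eq:label},
\[
\ell(\gamma)=s_k\tau(t)-p_k\,x(\gamma^t)+o\big(t+|x(\gamma^t)|\big).
\]
As $\tau(t)\le t$ and $p_k>0$, this forces $x(\gamma^t)=O(t)$. Then~\eqref{eq:clock} follows from $s_k/p_k=v_k/p_\infty$.

\subsection{Rate of the clock}

Solitons that start to the right of the origin stay there, by~(F1). Hence~\eqref{eq:first} gives, for $K\ge0$,
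\begin{equation}
\label{eq:B}
B_K(t):=t-u_{K+1}(t,0)+u_K(t,0)=\sum_{\gamma:\,k_\gamma>K,\ x(\gamma)<0}\big(2-h_{K+1}(\gamma^t,0)\big)\ \ge0 .
\end{equation}
This is about twice the number of solitons larger than $K$ that have crossed the origin. By Proposition~\ref{prop:homog},
\begin{equation}
\label{eq:balance}
d_K\,\tau(t)=t-B_K(t)+o(t).
\end{equation}
We now bound $B_K$ from both sides in terms of $C_K$.

Fix $A>1/(1-2\lambda)$. Suppose an $m$-soliton $\gamma$ contributes to~\eqref{eq:B}. Then $\gamma^t$ has a positive site, so by~\eqref{eq:label},
\[
\ell(\gamma)\le u_m(t,0)=\sum_{j=0}^{m-1}\big(t-B_j(t)\big)\le mt .
\]
In particular, $\eta$ has at most $mt$ records in $(x(\gamma),0]$. For large $t$, every interval $(-n,0]$ with $n\ge At$ contains more than $n/A$ records. Hence $|x(\gamma)|\le Amt$, whatever the value of $m$. This shows that $B_K(t)\le2C_K(At)$ for large $t$. With~\eqref{eq:balance}, we conclude that for all $K$ and all $A>1/(1-2\lambda)$,
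\begin{equation}
\label{eq:sandwich}
t-2C_K(At)-o(t)\ \le\ d_K\,\tau(t)\ \le\ t+o(t).
\end{equation}

For the other bound, take a time $t$ with $0\in R\eta_t$, and let $n=\tau(t)$. No soliton straddles the origin at time $t$. So $B_K(t)$ is exactly twice the number of solitons larger than $K$ that have crossed it. In particular $B_j(t)\le B_0(t)=t-n$ for all $j$, and therefore $u_m(t,0)\ge mn$. If an $m$-soliton $\gamma$ is counted by $C(n)$, then
\[
\ell(\gamma)\le|x(\gamma)|\le mn\le u_m(t,0)<u_m(t,-1).
\]
By~\eqref{eq:label}, $\gamma^t$ cannot be to the left of the origin. We have shown that
\begin{equation}
\label{eq:lower}
B_K(t)\ge2C_K(\tau(t))\qquad\text{whenever }0\in R\eta_t .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:clock}]
We have already proved~\eqref{eq:clock}. Part~(a) follows from~\eqref{eq:sandwich}, since $d_K\to1/p_\infty$.

Let $c_K:=\limsup_tC_K(t)/t$. By homogeneity, $(C(t)-C_K(t))/t\to\sum_{k\le K}k\orho_k$. Hence
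\begin{equation}
\label{eq:tail}
\frac{C(t)}t\to\sum_kk\orho_k\qquad\text{if and only if}\qquad c_K\to0 .
\end{equation}
If $c_K\to0$, then~\eqref{eq:sandwich} gives $\tau(t)/t\to p_\infty$. For the converse, let $0=t_0<t_1<\cdots$ be the times at which the origin is a record, so that $\tau(t_n)=n$. If $\tau(t)/t\to p_\infty$, then $t_n/n\to1/p_\infty$. By~\eqref{eq:lower} and~\eqref{eq:balance},
\[
2C_K(n)\le B_K(t_n)=t_n-d_Kn+o(n).
\]
So $2c_K\le1/p_\infty-d_K$, which tends to $0$. This proves~(b).

Part~(c) is trivial if $\tau$ is bounded. Otherwise all the $t_n$ are defined, and~\eqref{eq:lower} with $K=0$ gives $t_n\ge n+2C(n)$. Thus $\liminf_n\tau(t_n)/t_n=0$.
\end{proof}

\section{Ergodic initial measures}
\label{sec:ergodic}

Let $\mu$ be a shift-ergodic measure on $\cX$, with expectation $E$. By the ergodic theorem, $\mu$-a.e.\ $\eta$ is homogeneous with the soliton densities of $\mu$. So Theorem~\ref{thm:clock} applies, and we only have to study the clock.

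\begin{proof}[Proof of Theorem~\ref{thm:lln}]
Fix an integer $A>1/(1-2\lambda)$. By shift-invariance, $E\,C_K(At)=At\sum_{k>K}k\orho_k$. The positive part of
\[
1-\frac{2C_K(At)}t-\frac{d_K\tau(t)}t
\]
is at most $1$, and it tends to $0$ a.s.\ by~\eqref{eq:sandwich}. Taking expectations,
\[
d_K\liminf_{t\to\infty}\frac{E\tau(t)}t\ge1-2A\sum_{k>K}k\orho_k .
\]
Letting $K\to\infty$ gives $\liminf_tE\tau(t)/t\ge p_\infty$. On the other hand, $E(\tau(t)/t-p_\infty)^+\to0$ by Theorem~\ref{thm:clock}(a) and bounded convergence. Hence $\tau(t)/t\to p_\infty$ in $L^1$, and~(a) follows from~\eqref{eq:clock}. The convergence is almost sure along a subsequence. So $\limsup_t\tau(t)/t=p_\infty$ a.s., which gives~(b).

If $\mu$ is $T$-invariant, then $\tau(t)/t$ is an ergodic average for $T$. It converges a.s., and its limit must be $p_\infty$.

Now suppose that the excursions are i.i.d.\ under $\mu(\,\cdot\,|\,0\in R\eta)$. The strong law concerns a shift-invariant event, so we may work under this conditioned measure. We use the classical truncation argument; compare~\cite{Assani}. Fix $K$. Let $\psi_i(y)$ be the number of solitons, in the $i$-th excursion to the left of the origin, whose size is larger than $K$ and at least $y$. This excursion lies in $(-\infty,-i]$, so
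\[
C_K(t)\le\sum_{i\ge1}\psi_i(\lceil i/t\rceil).
\]
For integer $t$, the mean of the right-hand side is $t\epsilon_K$, where
\[
\epsilon_K:=\sum_{y\ge1}E\psi_1(y)=\frac1{1-2\lambda}\sum_{k>K}k\orho_k .
\]
Let $t$ run over the powers of $2$, and let $V_{i,t}:=1\wedge\big(\psi_i(\lceil i/t\rceil)/t\big)$. Since $\sum_tt\,(1\wedge(z/t))^2\le4z$ for $z\ge0$, we have $\sum_t\sum_iEV_{i,t}^2\le4\epsilon_K$. By Borel--Cantelli, a.s.\ no $V_{i,t}$ equals $1$ once $t$ is large. By independence and Chebyshev's inequality, $\sum_i(V_{i,t}-EV_{i,t})\to0$ a.s. As $C_K$ is non-decreasing, we get $c_K\le2\epsilon_K$, which tends to $0$. The strong law follows from~\eqref{eq:tail} and Theorem~\ref{thm:clock}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(a)]
Let $F_j(\eta):=2^{j+1}$ if $x(\gamma)=0$ for some soliton with size in $[2^j,2^{j+1})$, and $F_j(\eta):=0$ otherwise. Then $EF_j\le2a_j<1$. For integer $t\ge1$, the contribution of these sizes to $C(t)/t$ is at most
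\[
F^*_j:=\sup_{n\ge1}\frac1n\sum_{i=1}^nF_j\circ\theta^{-i}.
\]
The maximal ergodic inequality gives $\mu(F^*_j>y)\le2a_j/y$. Therefore
\[
E[F^*_j\wedge1]\le\int_0^1\Big(1\wedge\frac{2a_j}y\Big)\,dy=2a_j+2a_j\log\frac1{2a_j}.
\]
This is summable in $j$, so $\sum_jF^*_j<\infty$ a.s. It follows that $c_K\le\sum_{j:\,2^{j+1}>K}F_j^*\to0$ a.s., and we conclude by~\eqref{eq:tail} and Theorem~\ref{thm:clock}.
\end{proof}

\section{Measures without asymptotic speeds}
\label{sec:counter}

We now prove Theorem~\ref{thm:threshold}(b). By Theorems~\ref{thm:clock} and~\ref{thm:lln}(b), it is enough to construct a mixing measure with the prescribed densities under which $\limsup_tC(t)/t=\infty$ a.s.

At time $t=2^s$, solitons of size about $2^j$ are counted in a window of length about $2^{s+j}$. Averages over dyadic windows are conditional expectations. So $C(t)/t$ resembles a sum of martingales, each observed with its own delay $j$. We begin by making such a sum large.

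\subsection{Lotteries}

Let $(\varepsilon_u)_{u\in\Z}$ be independent fair bits, and let $\cG_u:=\sigma(\varepsilon_v:v\le u)$. A \emph{lottery} on a finite set $S\subseteq\Z$ is an $S$-valued function $X$ of finitely many bits. Its \emph{yield} at $s\in\Z$ is
\[
Y(s):=\sum_{c\in S}P(X=c\mid\cG_{s+c}).
\]
This is the amount collected if each player $c$ sells a ticket for a unit prize, at the fair price, at time $s+c$. Each $Y(s)$ has mean $1$, and $Y(s)=1$ outside a deterministic finite range of $s$. Much more can be collected if $s$ is chosen in hindsight.

\begin{lemma}
\label{lem:lottery}
There is $\delta>0$ such that every finite non-empty set $S\subseteq\Z$ admits a lottery with
\[
P\Big(\max_sY(s)\ge\delta\log|S|\Big)\ge\delta .
\]
\end{lemma}

After a translation, we may assume that the elements of $S$ are non-negative. A \emph{cell of level $r\ge0$} is an interval $[n2^r,(n+1)2^r)$, $n\in\Z$, that meets $S$. For $m\ge1$, an \emph{$m$-family} is a set of $8^m$ cells of a common level $r$ that lie in distinct cells of level $r+8^m$. Define the \emph{score} of a cell $I$, by induction on its level, as
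\[
g(I):=\max\Big\{m+\min_{I'\in\mathcal I}g(I'):\ m\ge1,\ \mathcal I\text{ is an $m$-family of subcells of }I\Big\},
\]
with $g(I):=0$ if there is no such family. The score is monotone under inclusion. All cells that contain $S$ have the same score, which we call $g_*$. The following counting lemma is proved in \S\ref{sec:postponed}.

\begin{lemma}
\label{lem:count}
There is an absolute constant $\kappa$ such that $\log|S|\le\kappa(g_*+1)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:lottery}]
We show, by induction on the level, that each cell $I=[z,z+2^R)$ admits a lottery on $S\cap I$ that reads only bits $\varepsilon_u$ with $u>z$ and satisfies
\begin{equation}
\label{eq:induction}
E\big[Y^*\wedge g(I)\big]\ge\frac{g(I)}{16},\qquad\text{where }Y^*:=\max_{0\le s<2^R}Y(s).
\end{equation}
For a cell containing $S$, this implies $P(Y^*\ge g_*/32)\ge1/32$. Since $\max_sY(s)\ge1$ always holds, Lemma~\ref{lem:count} then completes the proof.

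If $g(I)=0$, a constant lottery will do. Otherwise take an $m$-family that attains $g(I)$, say of level $r$, and let $N:=2^m$. Keeping every other member, we find cells $I_i=[z_i,z_i+2^r)$, $1\le i\le N+1$, with
\[
g(I_i)\ge g(I)-m,\qquad z_{i+1}-z_i\ge2^{r+8^m}.
\]
Let $X_i$ be the lottery of $I_i$ given by the induction hypothesis. Put $L_i:=2^{r+1}(m+1)^{N-i}$ for $0\le i\le N$. Then $mL_i=L_{i-1}-L_i$ and $L_0\le2^{r+8^m}\le2^R$.

We select one of the cells in at most $N$ rounds, starting with $\sigma_0:=0$. In round $i$ we read the bits at the times
\[
z_i+\sigma_{i-1}+nL_i,\qquad n=1,\dots,m .
\]
Let $l_i\in\{0,\dots,m\}$ be the number of initial ones among them, and set $\sigma_i:=\sigma_{i-1}+l_iL_i$. If $l_i=m$, we stop and set $w:=i$. If this never happens, we set $w:=N+1$ and $\sigma_{N+1}:=\sigma_N$. The outcome $X$ is the lottery $X_w$ computed from the shifted bits $(\varepsilon_{u+\sigma_w})_u$.

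The bits of round $i$ have times in $(z_i,z_i+L_0)$, so the rounds are read in chronological order. They are over by time $z_w+\sigma_w$, and the final lottery reads only later bits. Hence the $l_i$ can be regarded as the first terms of an i.i.d.\ sequence. Also, given the rounds, the final lottery is a fresh copy of $X_w$. Let $Y_w$ be the yield of this copy.

Take $s=\sigma_w+s'$ with $0\le s'<2^r$. For $c\in I_w$ we have $s+c\ge z_w+\sigma_w$, so the players in $I_w$ contribute $Y_w(s')$ to $Y(s)$. Now let $i<w$ and $c\in S\cap I_i$. Since $0\le\sigma_w-\sigma_i\le L_i-2^{r+1}$, we have
\[
z_i+\sigma_i\le s+c<z_i+\sigma_i+L_i .
\]
At time $s+c$, the first $l_i$ bits of round $i$ are known to be ones, and the next has not been revealed. So $P(X=c\mid\cG_{s+c})=2^{l_i-m}P(X_i=c)$. Summing over $c$ and $i$, and maximizing over $s'$,
\begin{equation}
\label{eq:additive}
Y^*\ge U+Y^*_w,\qquad\text{where }U:=\sum_{i<w}2^{l_i-m}\text{ and }Y^*_w:=\max_{0\le s'<2^r}Y_w(s').
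\end{equation}

For $n<m$ we have $P(l_i=n)=2^{-n-1}$. The variable $2^{l_i-m}\one\{l_i<m\}$ thus has mean $m/(2N)$ and second moment at most $1/(2N)$. Since $U$ is at most the sum of $N$ independent such variables,
\[
EU=\frac m{2N}\sum_{i=0}^{N-1}\Big(1-\frac1N\Big)^i\ge\frac m4,
\qquad
EU^2\le\frac{m^2}4+\frac12\le\frac{3m^2}4 .
\]
From $U\wedge m\ge U-U^2/(4m)$ we get $E[U\wedge m]\ge m/16$. By the induction hypothesis and the concavity of $y\mapsto Y^*_w\wedge y$, we also have $E[Y^*_w\wedge(g(I)-m)]\ge(g(I)-m)/16$. Adding the two bounds and using~\eqref{eq:additive} proves~\eqref{eq:induction}.
\end{proof}

\subsection{Placing the solitons}
\label{sub:placing}

Assume $\cE(\orho)=\infty$, and let $\lambda:=\sum_kk\orho_k$ and $\beta_k:=2\orho_k/(1-2\lambda)$.

\begin{lemma}
\label{lem:sequence}
There is a stationary ergodic sequence $\bn=(n(i))_{i\in\Z}$ of vectors $n(i)=(n_k(i))_{k\ge1}$ of non-negative integers such that $En_k(0)=\beta_k$ for all $k$ and, almost surely,
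\begin{equation}
\label{eq:diverge}
\limsup_{t\to\infty}\frac1t\sum_k\sum_{1\le i\le kt}n_k(-i)=\infty .
\end{equation}
\end{lemma}

\begin{proof}
We first divide the masses $a_j$ among lotteries. For a finite set $S$ of indices $j$, let $X_S$ be the negative of the lottery on $-S$ given by Lemma~\ref{lem:lottery}. Fix $q\ge0$, consider the finite set $\{j:2^{-q-1}<a_j\le2^{-q}\}$, and give each of its elements $j$ the budget $a_j$. Repeat the following while the set $S$ of elements with positive budget has more than $2^{q/2}$ members: subtract $b\,P(X_S=j)$ from the budget of each $j$, with $b>0$ as large as possible. Each step exhausts at least one budget. So the procedure ends, and the total left over is at most $2^{-q/2}$.

Doing this for every $q$ and using $\cE(\orho)=\infty$, we obtain sets $S_n$, variables $X_n=X_{S_n}$ and weights $b_n$ such that
\[
\sum_nb_nP(X_n=j)\le a_j\ \text{ for all }j,\qquad
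\sum_ny_n=\infty,\ \text{ where }y_n:=b_n\log|S_n|>0 .
\]
Let $\pi_n$ be the largest power of $\frac12$ not exceeding $y_n/(y_1+\dots+y_n)$. Then $y_n/\pi_n\to\infty$, and $\sum_n\pi_n=\infty$ by the Abel--Dini theorem.

Next we realize the lotteries on the odometer. Let $\omega=\sum_{u\ge0}\omega_u2^u$ be a $2$-adic integer with independent fair digits, and let $\cF_u:=\sigma(\omega_v:v\ge u)$. Compute $X_n$ from the bits $\varepsilon_u=\omega_{D_n-u}$, where $D_n$ is large. By Lemma~\ref{lem:lottery}, there is a finite set of integers $\Sigma_n\subseteq[n,\infty)$ such that the event
\[
A_n:=\Big\{\max_{s\in\Sigma_n}\sum_{j\in S_n}P(X_n=j\mid\cF_{s+j})\ge\delta\log|S_n|\Big\}
\]
has probability at least $\delta$. It depends only on the digits read by $X_n$. Let $A'_n$ be the event that $\log_2(1/\pi_n)$ other digits vanish, these being chosen beyond position $\max\Sigma_n+\max S_n$. By making $D_n$ grow fast, we ensure that different $n$ use disjoint sets of digits. Define
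\[
f_j(\omega):=a'_j+\sum_n\frac{b_n}{\pi_n}\,\one_{A'_n}\one\{X_n=j\},
\]
where the constant $a'_j\ge0$ is such that $Ef_j=a_j$. The events $A_n\cap A_n'$ are independent and have probabilities at least $\delta\pi_n$. So infinitely many of them occur. On $A_n\cap A'_n$, some $s\ge n$ satisfies $\sum_jE[f_j\mid\cF_{s+j}]\ge\delta y_n/\pi_n$. Therefore
\begin{equation}
\label{eq:martingale}
\limsup_{s\to\infty}\sum_jE[f_j\mid\cF_{s+j}]=\infty\qquad\text{a.s.}
\end{equation}

Given $\omega$, let the $n_k(i)$ be independent Poisson variables with means $\beta_kf_j(\omega+i)/a_j$, where $2^j\le k<2^{j+1}$; the mean is $0$ if $a_j=0$. Then $En_k(0)=\beta_k$. The sequence $\bn$ is a factor of the product of the odometer $\omega\mapsto\omega+1$ with an i.i.d.\ sequence, so it is stationary and ergodic.

The value $E[f_j\mid\cF_u](\omega)$ is the average of $f_j(\omega+i)$ over $2^u$ consecutive integers $i$, one of which is $0$. Also, $\sum_{2^j\le k<2^{j+1}}\beta_k\ge2^{-j}a_j$. So for $t=2^s$, the variable
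\[
Z(t):=\sum_k\sum_{|i|\le kt}n_k(i)
\]
is conditionally Poisson with mean at least $t\sum_jE[f_j\mid\cF_{s+j}]$. By~\eqref{eq:martingale}, for a.e.\ $\omega$ there is a sequence of times along which $Z(t)/t\to\infty$ in conditional probability. Hence $\limsup_tZ(t)/t=\infty$ a.s.

The terms with $i=0$ have a finite sum. So, almost surely, either~\eqref{eq:diverge} or its mirror image holds. Both events are shift-invariant, and by ergodicity one of them has probability one. We finish by reversing the sequence if necessary.
\end{proof}

\subsection{A mixing configuration}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(b)]
Let $P$ be the law of the sequence $\bn$ of Lemma~\ref{lem:sequence}. Let $e(\bn)$ be the word made of $n_k(0)$ copies of $1^k0^k$ for each $k$, in increasing order of $k$. By~(F2), it is an excursion whose solitons are these blocks. Its length $|e(\bn)|$ has mean $2\sum_kk\beta_k<\infty$. We concatenate the words $e(\theta^i\bn)$, $i\in\Z$, separating them by independent geometric numbers of records.

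To do so in a stationary way, consider the tower of pairs $(\bn,h)$ with $0\le h\le|e(\bn)|$. Let $\Theta$ send $(\bn,h)$ to $(\bn,h+1)$ if $h<|e(\bn)|$, and to $(\theta\bn,0)$ otherwise. Define a Markov chain on the tower as follows. When $h\ge1$, it applies $\Theta$. When $h=0$, it applies $\Theta$ or stays put, with probability $\frac12$ each. An invariant probability $\nu$ is obtained by taking $2P$ on the floor $h=0$, taking $P$ on each higher floor, and normalizing. The total mass before normalization is
\[
2+2\sum_kk\beta_k=\frac2{1-2\lambda}.
\]
Let $(\bn_x,h_x)_{x\in\Z}$ be the stationary chain. Let $\eta(x)$ be the $h_x$-th letter of $e(\bn_x)$ if $h_x\ge1$, and $0$ otherwise. Call $\mu$ the law of $\eta$. The records of $\eta$ are the sites with $h_x=0$, and the density of $k$-solitons is $\beta_k(1-2\lambda)/2=\orho_k$.

We check that the chain is mixing. Let $\Pi$ be its transition operator on $L^2(\nu)$. If $\Pi F=F$, then $F\circ\Theta=F$, so $F$ is constant because $\bn$ is ergodic. As $\Pi$ is a contraction, the functions $F-\Pi F$ with $F$ bounded are therefore dense among the functions of mean zero.

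Run two independent copies of the chain from the same state. They visit the same states in the same order. The differences between their arrival times at the successive states of the floor $h=0$ form a symmetric irreducible random walk on $\Z$ with finite variance. This walk hits $1$ a.s., and from then on we can give both copies the same holding times. It follows that $\Pi^xF-\Pi^{x+1}F\to0$ pointwise as $x\to\infty$, for bounded $F$. By density, $\Pi^xF\to\int F\,d\nu$ in $L^2(\nu)$ for every $F$. So the chain is mixing, and so is its factor $\mu$. In particular, $\mu$ is carried by $\cX_\lambda$.

The law of $\bn_0$ is absolutely continuous with respect to $P$, so $\bn_0$ satisfies~\eqref{eq:diverge}. By the ergodic theorem, there is a.s.\ a finite $A$ such that, for all $i\ge1$, the word $e(\theta^{-i}\bn_0)$ is placed inside $[-Ai,-1]$. Hence $C(At)$ is at least the double sum in~\eqref{eq:diverge}, and $\limsup_tC(t)/t=\infty$ a.s. Now Theorem~\ref{thm:clock} gives the lower limit in the statement, and Theorem~\ref{thm:lln}(b) gives the upper limit.
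\end{proof}

\section{Postponed proofs}
\label{sec:postponed}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
For a real sequence $(\tilde v_k)_{k\ge1}$, put $z_k:=p_k\tilde v_k$ and $z_0:=0$. The series in~\eqref{eq:system} converge if and only if $\sum_m\alpha_mz_m$ does. In that case~\eqref{eq:system} reads $z_k=k-2\sum_m(k\wedge m)\alpha_mz_m$, which is equivalent to
\[
z_{k+1}-z_k=1-2\sum_{m>k}\alpha_mz_m,\qquad k\ge0 .
\]
So $\tilde v$ is a solution if and only if $z$ solves~\eqref{eq:linear} and $z_{k+1}-z_k\to1$. The solutions of~\eqref{eq:linear} with $z_0=0$ are the multiples of $s$. By Lemma~\ref{lem:linear}, the limit condition selects $z_k=p_\infty s_k$, that is, $\tilde v_k=v_k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ranks}]
We follow the insertions in~(F2). At the start there are only records, so there is no change of value and no site of rank $1$. An inserted word begins with the letter opposite to that of its slot, and ends with the same letter as its slot. Thus every old site keeps the value of its left neighbor. The only new changes of value are at the first sites of the two new halves. This proves the first assertion.

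Let $y<y'$ be the $k$-th and $(k+1)$-th sites of a half. They are adjacent when inserted. Since $y$ is an $m$-slot only for $m<k$, they stay adjacent until all solitons of size at least $k$ have been inserted. So $y$ is the only site of rank $k$ in $[y,y')$. If two such intervals met, one would contain the left endpoint of the other, so they would come from the same half. This proves the second assertion.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
The definition of the score gives the following, for any cell $I$, any $m\ge1$ and any level $r$.
\begin{itemize}
\item[$(*)$] Fewer than $8^m$ cells of level $r$ inside $I$ have a subcell of level $r-8^m$ with score larger than $g(I)-m$.
\end{itemize}
Write $g$ for $g_*$. Applying $(*)$ with $m=g+1$ and $r=8^{g+1}$, we see that $S$ is covered by at most $8^{g+1}$ cells of level $8^{g+1}$. Let $I_*$ be one of them. We bound $|S\cap I_*|$ by giving each of its points a short description.

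Fix $c\in S\cap I_*$. For $0\le i\le g$, let $I_i$ be the largest cell of score at most $i$ with $c\in I_i\subseteq I_*$. Let $r_i$ be its level, and put $r_{-1}:=-1$. Define the integer $m_i$ by
\[
8^{m_i}\le64+r_i-r_{i-1}<8^{m_i+1},
\]
so that $2\le m_i\le g+2$. We call $e(i):=i+m_i$ the \emph{reach} of $i$.

Suppose we know $r_i$, $m_i$, and a cell $I$ with $I_i\subseteq I\subseteq I_*$ and $g(I)<e(i)$. We claim that
\begin{equation}
\label{eq:choices}
\text{there are at most $2^{65}\,8^{m_i}$ possibilities for $I_i$.}
\end{equation}
This is clear if the level of $I$ is at most $r_i+65$. Otherwise, consider the cell of level $r_i+65$ that contains $c$. Its subcell of level $r_i+65-8^{m_i}$ containing $c$ has level larger than $r_{i-1}$. So this subcell has score at least $i$, and $i>g(I)-m_i$. Now~\eqref{eq:choices} follows from $(*)$.

We choose indices $0=i_0<i_1<\dots<i_p$ greedily. If $e(i_n)>g$, we stop and set $p:=n$. Otherwise, we let $i_{n+1}$ maximize $e(i)$ over $i_n<i<e(i_n)$. The index $e(i_n)-1$ is a candidate, so $e(i_{n+1})>e(i_n)$. In particular, $i_{n+2}$ has a larger reach than $i_{n+1}$, so it was not a candidate at step $n$. This means that $i_{n+2}\ge e(i_n)$. Writing $M_n:=m_{i_n}$, we get $M_n\le i_{n+2}-i_n$ for $n\le p-2$. Hence
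\[
M_0+\dots+M_p\le2g+2(g+2)=4(g+1)=:M .
\]
For $i_n<i\le i_{n+1}$ we have $e(i)\le e(i_{n+1})$, and thus $m_i+1\le M_n+M_{n+1}$. Consequently,
\[
0\le r_{i_{n+1}}-r_{i_n}<M_n8^{M_n+M_{n+1}}\le8^{2M_n+M_{n+1}},
\qquad 0\le r_0<8^{2M_0}.
\]

We can now describe $c$ in four steps. There are at most $2^M$ possibilities for the sequence $(M_0,\dots,M_p)$. Given this sequence, there are at most $8^{4M}$ possibilities for the levels $r_{i_0},\dots,r_{i_p}$. Next we choose the cells $I_{i_p},\dots,I_{i_0}$ in this order. We use~\eqref{eq:choices} with $I=I_*$ for $I_{i_p}$, and with $I=I_{i_{n+1}}$ for $I_{i_n}$. This is allowed because $g<e(i_p)$ and $i_{n+1}<e(i_n)$, and it leaves at most $(2^{65}\cdot8)^M$ possibilities. Finally, $I_0$ has score $0$. By $(*)$ with $m=1$ and $r=8$, it contains at most $8\cdot2^8$ points of $S$. Altogether,
\[
|S|\le8^{g+1}\cdot2^M\cdot8^{4M}\cdot(2^{65}\cdot8)^M\cdot2^{11},
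\]
which proves the lemma.
\end{proof}

\end{document}
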